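\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[Bifurcation for critical systems by reflections]
{Radial and nonradial bifurcation for critical systems:
a short proof by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

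\begin{abstract}
We give a short proof of the theorems of Gladiali, Grossi and Troestler on
global branches of radial and nonradial positive solutions to
\[
 -\Delta u_i=F_i(\alpha,u_1,u_2)\quad\text{in }\R^N,\qquad i=1,2,
\]
with $F_1,F_2$ of critical growth. All the branches are obtained from
one-dimensional kernels. No multiplicity has to be computed, and the parity
conditions of the original theorems are no longer needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=F_1(\alpha,u_1,u_2)&\text{in }\R^N,\\
-\Delta u_2=F_2(\alpha,u_1,u_2)&\text{in }\R^N,\\
u_1,u_2>0,\quad u_1,u_2\in D^{1,2}(\R^N),
\end{cases}
\end{equation}
where $N\ge3$, $\alpha\in\R$, and the $F_i$ are homogeneous of degree
$p=\frac{N+2}{N-2}$. The model case is the Schr\"odinger system given by
\begin{equation}\label{model}
F_1=\alpha u_1^p+(1-\alpha)u_1^qu_2^{p-q},\qquad
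F_2=\alpha u_2^p+(1-\alpha)u_2^qu_1^{p-q},
\end{equation}
with $0\le q<p$. For every $\alpha$ it has the \emph{trivial} solution
$(U,U)$, where
\[
U(x)=\frac{[N(N-2)]^{\frac{N-2}4}}{(1+|x|^2)^{\frac{N-2}2}},
\qquad -\Delta U=U^p .
\]

Gladiali, Grossi and Troestler \cite{GGT} proved that global branches of
solutions leave $(U,U)$ at a sequence of values $\alpha_n^*$. Their main
result produces nonradial branches on which $u_1-u_2$ is odd in $m$ variables.
Their proof uses compactness estimates in a weighted space on $\R^N$ and the
spectral analysis of \cite{GGT0}. A count of symmetric spherical harmonics then
shows that the relevant kernel has dimension
\begin{equation}\label{binom}
\binom{m+\lfloor\frac{n-m}2\rfloor}{m},
\end{equation}
and degree theory applies when this number is odd.

It is known that the analysis becomes easier on the sphere. Clapp and Pistoia
\cite{CP} used conformal symmetries to solve a variational critical system.
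The two works closest to ours are \cite{BGG} and \cite{MV}. Battaglia, Gladiali
and Grossi \cite{BGG} studied a Liouville system on $\mathbb S^2$. They found
one-dimensional kernels by means of symmetries preserving the polar axis, and
remarked that any group and sign character giving such a kernel may be used.
Mazumdar and V\'etois \cite{MV} proved a local bifurcation theorem for kernels
of odd dimension on closed manifolds, and applied it to zonal functions on the
sphere. With that approach, the nonradial theorem of \cite{GGT} would still
require the count \eqref{binom}.

Our purpose is to remove the count. On $\Sp\subset\R^{N+1}$ we consider the
spherical harmonic
\begin{equation}\label{Ynm}
Y_{n,m}(\xi)=\xi_{N-m+1}\cdots\xi_{N-1}\,\im(\xi_{N+1}+i\xi_N)^{n-m+1},
\end{equation}
where the product in front is empty if $m=1$, and we impose \emph{all} of its
even and odd symmetries. They include those required in \cite{GGT}. Since
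$Y_{n,m}$ has degree $n$ and is odd across $n$ distinct hyperplanes, every
polynomial of degree $n$ with the same symmetries is a multiple of it. So the
kernel is one-dimensional, whatever the parity of \eqref{binom}. The additional
reflections do not preserve the polar axis, and in $\R^N$ they are inversions
in spheres not centered at the origin. Moreover, the antipodal map is an even
or odd symmetry of every spherical harmonic, and by itself it eliminates both
translations and dilations. As a result, all the radial and nonradial branches
come from one proposition.

The remaining ingredients are borrowed. The use of odd symmetries for $u_1-u_2$
and of the Kelvin transform is due to \cite{GGT}, where a dihedral group in the
$(x_1,x_2)$-plane also appears. Our functional setting and the proof of
Lemma~\ref{seq} are close to those in \cite{MV}. Reduction to a
one-dimensional fixed space is the idea of the equivariant branching lemma of
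Vanderbauwhede and Cicogna \cite[Chapter XIII]{GSS}, and the divisibility of
alternating polynomials is classical \cite[\S3.13]{H}.

\section{Statement of the results}

We assume that $F=(F_1,F_2):\R\times(0,\infty)^2\to\R^2$ satisfies:
\begin{enumerate}
\item[(H1)] $F$ is $C^1$, and $\partial_{\alpha u}F$ exists and is continuous;
\item[(H2)] $F(\alpha,1,1)=(1,1)$ and
$F(\alpha,\lambda u)=\lambda^pF(\alpha,u)$ for $\lambda>0$;
\item[(H3)] $F_1(\alpha,u_1,u_2)=F_2(\alpha,u_2,u_1)$;
\item[(H4)] $\beta'>0$, where
$\beta(\alpha):=(\partial_{u_1}F_1-\partial_{u_2}F_1)(\alpha,1,1)$.
\end{enumerate}
These are the hypotheses of \cite{GGT} without the growth condition (F2),
which we do not need. For integers $n\ge0$ we put
\[
\beta_n:=\frac{(2n+N)(2n+N-2)}{N(N-2)},
\]
and we write $\alpha_n^*$ for the solution of $\beta(\alpha)=\beta_n$.
Statements about $\alpha_n^*$ assume that it exists. The nonlinearity
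\eqref{model} is smooth and satisfies (H1)--(H4), with
$\beta(\alpha)=2(p-q)\alpha+2q-p$.

As in \cite{GGT}, let $X$ be the space of all $u\in D^{1,2}(\R^N)$ such that
$u/U$ is bounded, with the norm
$\|u\|_X=\max\{\|\nabla u\|_2,\|u/U\|_\infty\}$. We look for solutions in the
open set
\[
\cX:=\{(u_1,u_2)\in X^2:\ \inf u_i/U>0\text{ for }i=1,2\}.
\]
The conclusions shared by our theorems are collected in a definition.

\begin{definition}\label{branch}
A \emph{global branch from $\alpha_n^*$ in the direction}
$Z\in X\setminus\{0\}$ is a closed connected subset $\cC$ of $\R\times\cX$,
consisting of solutions to \eqref{sys}, with the following properties.
\begin{enumerate}
\item[(a)] Near $(\alpha_n^*,U,U)$, the set $\cC$ is a continuous curve
$(\alpha(\e),u_1(\e),u_2(\e))$, $|\e|<\e_0$, with $\alpha(0)=\alpha_n^*$ and
\begin{equation}\label{curve}
u_1(\e)=U+\e Z+\e\phi_{1,\e},\qquad u_2(\e)=U-\e Z+\e\phi_{2,\e},
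\end{equation}
where $\phi_{i,\e}\in X$ is bounded and continuous in $\e$, and $\phi_{i,0}=0$.
\item[(b)] The Rabinowitz alternative holds: either $\cC$ contains
$(\alpha_j^*,U,U)$ for some $j\ne n$, or
\begin{equation}\label{size}
|\alpha|+\|\log(u_1/U)\|_\infty+\|\log(u_2/U)\|_\infty
\end{equation}
is unbounded on $\cC$, in which case $\cC$ is unbounded or approaches
$\R\times\partial\cX$.
\item[(c)] $u_1\not\equiv u_2$ at every nontrivial point of $\cC$.
\item[(d)] The maps $\e\mapsto u_i(\e)\in X$ are $C^1$, and $\alpha(\e)$ is
$C^1$ for $\e\ne0$. If $\partial_{uu}F$ exists and is continuous near
$(\alpha_n^*,1,1)$, then $\alpha(\e)$ is $C^1$ on $(-\e_0,\e_0)$.
\end{enumerate}
\end{definition}

We begin with the radial solutions. Below, $r=|x|$ and $P_j^{(a,b)}$ are the
Jacobi polynomials.

\begin{theorem}\label{radial}
For every $n\ge0$ there is a global branch of radial solutions from
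$\alpha_n^*$ in the direction
\[
W_n(x)=\frac1{(1+r^2)^{\frac{N-2}2}}\,
P_n^{(\frac{N-2}2,\frac{N-2}2)}\Bigl(\frac{1-r^2}{1+r^2}\Bigr).
\]
\end{theorem}

Let $(\kappa u)(x)=|x|^{2-N}u(x/|x|^2)$ be the Kelvin transform. For
$1\le m\le N$, let $\cZ_m$ be the set of pairs $(u_1,u_2)\in\cX$ with the
symmetries of \cite{GGT}:
\begin{itemize}
\item $u_1,u_2$ are invariant under $O(N-m)$ acting on $x_1,\dots,x_{N-m}$;
\item $u_1+u_2$ is even and $u_1-u_2$ is odd in each of $x_{N-m+1},\dots,x_N$;
\item $\kappa(u_1+u_2)=u_1+u_2$ and $\kappa(u_1-u_2)=\pm(u_1-u_2)$.
\end{itemize}
The main theorem is the following.

\begin{theorem}\label{main}
Let $1\le m\le N$ and $n\ge m$.
\begin{enumerate}
\item[(i)] There is a global branch $\cC_m\subset\R\times\cZ_m$ from
$\alpha_n^*$ in the direction
\[
Z_{n,m}(x)=\frac{x_{N-m+1}\cdots x_{N-1}\,\im(1-r^2+2ix_N)^{n-m+1}}
{(1+r^2)^{n+\frac{N-2}2}} .
\]
Its nontrivial points are nonradial, and branches with different values of $m$
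have only trivial points in common.
\item[(ii)] Let $(\alpha_k,u_{1,k},u_{2,k})\in\R\times\cZ_m$ be any sequence of
nontrivial solutions tending to $(\alpha_n^*,U,U)$, and let
$\e_k=\|u_{1,k}-u_{2,k}\|_X$. Along a subsequence,
\[
u_{1,k}=U+\e_kZ+o(\e_k),\qquad u_{2,k}=U-\e_kZ+o(\e_k)\qquad\text{in }X,
\]
where $Z\not\equiv0$ has the form
\begin{equation}\label{Z}
Z(x)=\sum_{h=1}^n\frac{r^h}{(1+r^2)^{h+\frac{N-2}2}}\,
P_{n-h}^{(h+\frac{N-2}2,h+\frac{N-2}2)}\Bigl(\frac{1-r^2}{1+r^2}\Bigr)
Y_h\Bigl(\frac xr\Bigr).
\end{equation}
Each $Y_h$ is a spherical harmonic of degree $h$ on $\mathbb S^{N-1}$, possibly
zero, which is $O(N-m)$-invariant and odd in each of the last $m$ variables.
If $m=1$, only odd $h$ occur and
$Y_h=a_hP_h^{(\frac{N-3}2,\frac{N-3}2)}(x_N/r)$ with $a_h\in\R$.
\end{enumerate}
\end{theorem}

In \cite{GGT}, Theorem 2.4 is the case $m=1$ with $n\equiv1,2\pmod4$, and
Theorem 2.6 is the case where \eqref{binom} is odd. Theorem~\ref{radial} above
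corresponds to their Theorem 2.1, and the next result to their Theorem 2.9.

\begin{theorem}\label{other}
For every $n\ge2$ there is a global branch $\mathcal D_n$ from $\alpha_n^*$ in
the direction $(1+r^2)^{-n-\frac{N-2}2}\im(x_1+ix_2)^n$. Its nontrivial points
are nonradial, and invariant under the rotation by $2\pi/n$ in the
$(x_1,x_2)$-plane.
\end{theorem}

\begin{remark}
Our wording differs from that of \cite{GGT} in two places. First, the symmetry
class in Theorem~\ref{main}(ii) is implicit in their statements, although their
proof uses it. Some restriction is needed, as the dilations of $(U,U)$ show.
Second, their Theorems 2.1 and 2.9 assert that $\alpha(\e)$ is $C^1$ at $\e=0$
with no assumption on $\partial_{uu}F$. In that generality the assertion is
false, by Remark~\ref{corner}, and (d) is the corrected statement. All the
examples in \cite{GGT} are smooth near $u=(1,1)$.
\end{remark}

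Section~\ref{s:prelim} moves the problem to the sphere and linearizes it.
Section~\ref{s:symm} contains the bifurcation argument and the proofs of
Theorems~\ref{radial} and~\ref{main}. Theorem~\ref{other} is proved in
Section~\ref{s:other}.

\section{Preliminaries and the functional setting}\label{s:prelim}

Let $\cH_n$ be the space of harmonic homogeneous polynomials of degree $n$ on
$\R^{N+1}$, identified with their restrictions to $\Sp$. We use two textbook
facts \cite[Chapter 1]{DX}. The $\cH_n$ are the eigenspaces of $-\Delta_{\Sp}$,
with eigenvalues $n(n+N-1)$. Every $H\in\cH_n$ can be written uniquely on
$\Sp$ as
\begin{equation}\label{sep}
H(\xi)=\sum_{h=0}^nP_{n-h}^{(h+\frac{N-2}2,h+\frac{N-2}2)}(\xi_{N+1})\,
H_h(\xi_1,\dots,\xi_N),
\end{equation}
with $H_h$ a harmonic homogeneous polynomial of degree $h$ on $\R^N$, and every
such sum is in $\cH_n$.

Set
\[
L:=1-\frac4{N(N-2)}\Delta_{\Sp},\qquad K:=L^{-1}.
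\]
Then $L=\beta_n$ on $\cH_n$, and $\beta_1=p$. The operator $K$ is symmetric in
$L^2$ and commutes with $O(N+1)$. It is bounded from $L^\infty(\Sp)$ to
$W^{2,s}(\Sp)$ for all finite $s>N$, hence compact from $L^\infty(\Sp)$ to
$C^1(\Sp)$.

On $\R\times\Omega$, where $\Omega:=\{v\in C^1(\Sp)^2:v_1,v_2>0\}$, define
\[
T(\alpha,v):=v-KF(\alpha,v)\in C^1(\Sp)^2 .
\]
Near a given point of $\R\times\Omega$, all the values $(\alpha,v(\xi))$ lie in
one compact subset of $\R\times(0,\infty)^2$, where $F$ and the derivatives in
(H1) are bounded and uniformly continuous. Therefore $T$ is $C^1$,
$\partial_{\alpha v}T$ is continuous, and $(\alpha,v)\mapsto KF(\alpha,v)$ is
locally compact. In the same way, a continuous $\partial_{uu}F$ gives a
continuous $\partial_{vv}T$. With $\one:=(1,1)$, we have $T(\alpha,\one)=0$.

To a function $v$ on $\Sp$ we associate the function on $\R^N$
\[
\hat v:=U\cdot(v\circ\Pi),\qquad
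\Pi(x):=\Bigl(\frac{2x}{1+r^2},\frac{1-r^2}{1+r^2}\Bigr).
\]
The action of $O(N)$ on $x$ corresponds to its action on $(\xi_1,\dots,\xi_N)$,
and $\kappa$ corresponds to $\xi_{N+1}\mapsto-\xi_{N+1}$.

\begin{lemma}\label{transfer}
The map $v\mapsto\hat v$ is bounded from $C^1(\Sp)$ to $X$. It induces a
homeomorphism from $T^{-1}(0)$ onto the set of solutions to \eqref{sys} in
$\R\times\cX$, and this set is closed in $\R\times\cX$.
\end{lemma}

\begin{proof}
The map $\Pi$ is conformal with factor $\rho=2/(1+r^2)$. The first claim
follows from $|\hat v|\le U\|v\|_\infty$ and
$|\nabla\hat v|\le(|\nabla U|+\rho U)\|v\|_{C^1}$, because
$|\nabla U|+\rho U\in L^2(\R^N)$. Since $U^2$ is a multiple of $\rho^{N-2}$ and
$U^{p-1}=\frac{N(N-2)}4\rho^2$, we have, with $f=v\circ\Pi$,
\begin{equation}\label{conf}
-\Delta\hat v=U^pf-U^{-1}\operatorname{div}(U^2\nabla f)
=U^pf-\rho^2U\,(\Delta_{\Sp}v)\circ\Pi=U^p\,(Lv)\circ\Pi .
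\end{equation}
By (H2), zeros of $T$ thus give solutions to \eqref{sys}.

Conversely, a solution in $\cX$ has the form $\hat v$, with $v_1,v_2$ bounded
and bounded away from $0$. Let $w=KF(\alpha,v)$. By \eqref{conf},
$\hat v-\hat w$ is harmonic. It tends to $0$ at infinity, so $v=w$, that is,
$v\in\Omega$ and $T(\alpha,v)=0$. Finally, if solutions $(\alpha_k,\hat v_k)$
converge in $\R\times\cX$, then $v_k$ converges uniformly to a positive pair.
Hence $v_k=KF(\alpha_k,v_k)$ converges in $C^1$, and the limit is a zero
of~$T$.
\end{proof}

Next we linearize. We have $\partial_vT(\alpha,\one)=I-KA(\alpha)$, where, by
(H3) and Euler's identity for homogeneous functions,
\begin{equation}\label{A}
A(\alpha):=\partial_uF(\alpha,1,1)=\begin{pmatrix}a&b\\b&a\end{pmatrix},
\qquad a+b=p,\quad a-b=\beta(\alpha).
\end{equation}
We call a function $f$ on $\Sp$ \emph{even} if $f(-\xi)=f(\xi)$.

\begin{lemma}\label{kernel}
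Let $w=KA(\alpha)w$, with $w\ne0$ and $w_1+w_2$ even. Then, for some $j$,
$\beta(\alpha)=\beta_j$ and $w=(H,-H)$ with $H\in\cH_j$.
\end{lemma}

\begin{proof}
By \eqref{A}, $L(w_1+w_2)=\beta_1(w_1+w_2)$. So $w_1+w_2$ is linear as well as
even, and it vanishes. Then $Lw_1=\beta(\alpha)w_1$.
\end{proof}

\begin{lemma}\label{seq}
Let $(\alpha_k,v_k)\to(\alpha,\one)$ be zeros of $T$, with $v_k\ne\one$ and
$v_{1,k}+v_{2,k}$ even. Then $\beta(\alpha)=\beta_j$ for some $j$ and, along a
subsequence,
\[
v_k=\one+t_k(H,-H)+o(t_k)\quad\text{in }C^1,
\]
where $t_k=\|v_k-\one\|_\infty$ and $H\in\cH_j\setminus\{0\}$.
\end{lemma}

\begin{proof}
The functions $w_k=(v_k-\one)/t_k$ satisfy $w_k=K\bigl(A(\alpha)w_k+o(1)\bigr)$,
with $o(1)$ in $L^\infty$. As $K$ is compact, a subsequence converges in $C^1$
to some $w=KA(\alpha)w$ with $\|w\|_\infty=1$. Now apply Lemma~\ref{kernel}.
\end{proof}

Our tool is the standard theorem on bifurcation from a simple eigenvalue. Part
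(i) is due to Crandall and Rabinowitz \cite[Theorem 1.7]{CR} and part (ii) to
Rabinowitz \cite{R}. For the combined form on an open set, see
\cite[Theorem 4.3]{SW}.

\begin{theorem}\label{CRR}
Let $V$ be an open convex subset of a Banach space $E$, and let $e\in V$. Let
$T:\R\times V\to E$ be $C^1$, with $\partial_{\alpha v}T$ continuous,
$T(\cdot,e)=0$, and $(\alpha,v)\mapsto v-T(\alpha,v)$ locally compact. Suppose
that
\[
\ker\partial_vT(\alpha^*,e)=\R y,\qquad
\partial_{\alpha v}T(\alpha^*,e)y\notin\operatorname{ran}\partial_vT(\alpha^*,e),
\]
and let $E'$ be a closed complement of $\R y$. Then $(\alpha^*,e)$ lies in the
closure in $\R\times V$ of $\{T=0,\ v\ne e\}$, and its connected component
$\Gamma$ in that closure has the following properties.
\begin{enumerate}
\item[(i)] Near $(\alpha^*,e)$, $\Gamma$ is a curve
$(\alpha(\e),e+\e y+\e\psi(\e))$, where $\alpha(\e)$ and $\psi(\e)\in E'$ are
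continuous, $\alpha(0)=\alpha^*$ and $\psi(0)=0$. They are $C^1$ if
$\partial_{vv}T$ is continuous near $(\alpha^*,e)$.
\item[(ii)] If $\Gamma$ is compact, it contains a point $(\alpha,e)$ with
$\alpha\ne\alpha^*$.
\end{enumerate}
\end{theorem}

\section{The symmetries of a spherical harmonic}\label{s:symm}

Given $Y\in\cH_n\setminus\{0\}$, let $G_Y$ be the group of all $g\in O(N+1)$
such that $Y\circ g=\sigma(g)Y$ for a sign $\sigma(g)$. We call $Y$
\emph{rigid} if every $H\in\cH_n$ satisfying $H\circ g=\sigma(g)H$ for all
$g\in G_Y$ is a multiple of $Y$. Let $E_Y$ be the closed subspace of those
$v\in C^1(\Sp)^2$ for which
\[
(v_1+v_2)\circ g=v_1+v_2,\qquad (v_1-v_2)\circ g=\sigma(g)(v_1-v_2)
\qquad\text{for all }g\in G_Y .
\]
Since $Y$ is homogeneous, $-I\in G_Y$. Thus \emph{$v_1+v_2$ is even for every
$v\in E_Y$}.

\begin{proposition}\label{prop}
If $Y\in\cH_n$ is rigid, there is a global branch from $\alpha_n^*$ in the
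direction $\hat Y$, all of whose points have the form $(\alpha,\hat v)$ with
$v\in E_Y$.
\end{proposition}

\begin{proof}
A pair is in $E_Y$ when each $g\in G_Y$ fixes its components if $\sigma(g)=1$
and exchanges them if $\sigma(g)=-1$. This property is preserved by $K$ and,
thanks to (H3), by $F$. So $T$ maps $\R\times V$ into $E_Y$, where
$V=\Omega\cap E_Y$.

By Lemma~\ref{kernel} and rigidity, the kernel of $\partial_vT(\alpha_n^*,\one)$
in $E_Y$ is spanned by $y=(Y,-Y)$. This operator is symmetric in $L^2$, so its
range is orthogonal to $y$. The range therefore does not contain
\[
\partial_{\alpha v}T(\alpha_n^*,\one)y=-\frac{\beta'(\alpha_n^*)}{\beta_n}\,y .
\]
Hence Theorem~\ref{CRR} applies. By Lemma~\ref{transfer},
$\cC=\{(\alpha,\hat v):(\alpha,v)\in\Gamma\}$ is a closed connected set of
solutions and satisfies (a). We check the other three properties.

\smallskip
(b) If \eqref{size} is bounded on $\cC$, then $\Gamma$ is compact, because
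$v=KF(\alpha,v)$ on $\Gamma$ and $K$ is compact. So $\Gamma$ contains a point
$(\alpha,\one)$ with $\alpha\ne\alpha_n^*$. By Lemma~\ref{seq},
$\alpha=\alpha_j^*$ for some $j\ne n$.

\smallskip
(c) If $v_1=v_2$, then $-\Delta\hat v_1=\hat v_1^{\,p}$. By \cite{CGS}, every
positive solution of this equation in $\R^N$ equals
$\delta^{-\frac{N-2}2}U\bigl(\frac{x-x_0}\delta\bigr)$ for some $\delta>0$ and
$x_0\in\R^N$. Thus
\[
v_1(\Pi(x))^{-\frac2{N-2}}=\frac{\delta^2+|x-x_0|^2}{\delta(1+|x|^2)},
\]
which is an affine function of $\Pi(x)$. As $v_1$ is even, it is constant, and
$Lv_1=v_1^p$ gives $v_1=1$.

\smallskip
(d) The case where $\partial_{uu}F$ is continuous is contained in
Theorem~\ref{CRR}(i). In general, write the curve as $v(\e)=\one+\e y+z(\e)$
with $z=\e\psi$. For $\e\ne0$ define $M_\e:\R\times E'\to E_Y$ by
\[
M_\e(\tau,\zeta)=\tau\,\e^{-1}\partial_\alpha T+\partial_vT\,\zeta,
\]
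with the derivatives taken at $(\alpha(\e),v(\e))$. Since
$\partial_\alpha T(\cdot,\one)=0$, we have
$\e^{-1}\partial_\alpha T\to\partial_{\alpha v}T(\alpha_n^*,\one)y$ as
$\e\to0$. So $M_\e$ converges in norm, and the limit is an isomorphism by the
Fredholm alternative. By the implicit function theorem, $\alpha$ and $z$ are
$C^1$ for small $\e\ne0$, and $M_\e(\e\alpha',z')=-\partial_vT\,y\to0$. Hence
$z'(\e)\to0$, and $v(\e)$ is $C^1$ across $\e=0$.
\end{proof}

A nonzero multiple of a rigid harmonic is rigid, so constant factors in
$\hat Y$ play no role below.

\subsection{The radial case}

\begin{proof}[Proof of Theorem~\ref{radial}]
By \eqref{sep}, the $O(N)$-invariant elements of $\cH_n$ are the multiples of
$Y=P_n^{(\frac{N-2}2,\frac{N-2}2)}(\xi_{N+1})$. So $Y$ is rigid, and $\hat v$
is radial for $v\in E_Y$. As $\hat Y$ is a multiple of $W_n$,
Proposition~\ref{prop} gives the result.
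\end{proof}

\subsection{The nonradial case}

The following lemma takes the place of the multiplicity computations
in~\cite{GGT}.

\begin{lemma}\label{rigid}
Let $1\le\ell\le n$, and let $a,b,j_1,\dots,j_{n-\ell}$ be distinct indices in
$\{1,\dots,N+1\}$. Then
$Y=\xi_{j_1}\cdots\xi_{j_{n-\ell}}\im(\xi_a+i\xi_b)^\ell$ is a rigid element of
$\cH_n$.
\end{lemma}

\begin{proof}
A product of harmonic polynomials in disjoint sets of variables is harmonic, so
$Y\in\cH_n$. If $\xi_a+i\xi_b=te^{i\varphi}$, the last factor of $Y$ is
$t^\ell\sin\ell\varphi$. Hence $Y$ is odd under the reflection in each of the
$n$ distinct hyperplanes
\[
\xi_{j_1}=0,\ \dots,\ \xi_{j_{n-\ell}}=0,\qquad
\xi_b\cos\tfrac{\nu\pi}\ell=\xi_a\sin\tfrac{\nu\pi}\ell\quad
(\nu=0,\dots,\ell-1).
\]
A polynomial which is odd under these reflections vanishes on the hyperplanes,
so it is divisible by the product of the $n$ linear forms defining them. If it
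has degree $n$, it is a constant multiple of that product, and hence of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Lemma~\ref{rigid}, the harmonic $Y=Y_{n,m}$ of \eqref{Ynm} is rigid, and
$\hat Y$ is a multiple of $Z_{n,m}$. Let $\cC_m$ be the branch given by
Proposition~\ref{prop}. The polynomial $Y$ does not depend on
$\xi_1,\dots,\xi_{N-m}$, is odd in each of $\xi_{N-m+1},\dots,\xi_N$, and has
parity $(-1)^{n-m}$ in $\xi_{N+1}$. Therefore $\cC_m\subset\R\times\cZ_m$.

At a nontrivial point of $\cC_m$, the function $u_1-u_2$ is odd in $x_N$, and
it is nonzero by (c). So the solution is not radial. If $m<m'\le N$, this
function is even in $x_{N-m}$, whereas on $\cC_{m'}$ the difference of the
components is odd in $x_{N-m}$. So the point is not on $\cC_{m'}$.

(ii) By Lemma~\ref{transfer}, $u_{i,k}=\hat v_{i,k}$, where
$(\alpha_k,v_k)\to(\alpha_n^*,\one)$ are zeros of $T$. The sum
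$v_{1,k}+v_{2,k}$ is even in each of the $N+1$ coordinates, so Lemma~\ref{seq}
applies, with $j=n$. It gives $\e_k=t_k\bigl(2\|\hat H\|_X+o(1)\bigr)$, and the
expansion holds with $Z=\hat H/(2\|\hat H\|_X)$.

As the limit of $(v_{1,k}-v_{2,k})/(2t_k)$, the function $H$ is
$O(N-m)$-invariant and odd in each of $\xi_{N-m+1},\dots,\xi_N$. By uniqueness
in \eqref{sep}, so is each $H_h$, and in particular $H_0=0$. Substituting
$\xi=\Pi(x)$ in \eqref{sep} gives \eqref{Z}. If $m=1$, then $Y_h$ is
$O(N-1)$-invariant. As in the radial case, it is a multiple of
$P_h^{(\frac{N-3}2,\frac{N-3}2)}(x_N/r)$, which is odd in $x_N$ only for
odd~$h$.
\end{proof}

\section{Further solutions}\label{s:other}

\begin{proof}[Proof of Theorem~\ref{other}]
Apply Proposition~\ref{prop} to $Y=\im(\xi_1+i\xi_2)^n$, which is rigid by
Lemma~\ref{rigid}. Since $Y$ is invariant under the rotation by $2\pi/n$, so
are $u_1$ and $u_2$. At a nontrivial point, $u_1-u_2$ is odd in $x_2$ and
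nonzero, so the solution is not radial.
\end{proof}

\begin{remark}
On $\mathcal D_n$ the difference $u_1-u_2$ is even in $x_N$, so $\mathcal D_n$
shares only trivial points with the $\cC_m$. For each $n\ge2$ we thus have
$\min\{n,N\}+2$ distinct branches. For $n=7$ and $N=3,4,5$ this gives $5,6,7$
branches, where the table in \cite{GGT} lists $2,3,3$. Distinct branches may be
conformally equivalent: a permutation of the coordinates of $\R^{N+1}$ carries
$\mathcal D_n$ to $\cC_1$.
\end{remark}

\begin{remark}\label{corner}
The extra hypothesis in Definition~\ref{branch}(d) cannot simply be dropped.
Put $s=\frac{u_1+u_2}2$, $d=\frac{u_1-u_2}2$ and
\[
F_{1,2}=s^p\pm\bigl(\alpha s^{p-1}d+s^{p-2}d|d|\bigr).
\]
Then (H1)--(H4) hold with $\beta(\alpha)=\alpha$, and so does the growth
condition of \cite{GGT}. Consider any curve of solutions of the form
\eqref{curve}, with $Z=\hat Y$ and $Y\in\cH_n\setminus\{0\}$. The corresponding
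functions on the sphere satisfy $s=1+o(\e)$ and $d=\e Y+o(\e)$ uniformly, and
$Ld=\alpha s^{p-1}d+s^{p-2}d|d|$. Multiplying by $Y$ and integrating, we get
\[
\bigl(\beta_n-\alpha(\e)\bigr)\int_{\Sp}Yd=\e|\e|\int_{\Sp}|Y|^3+o(\e^2).
\]
Hence $\alpha(\e)=\beta_n-c|\e|+o(\e)$ with $c>0$, which is not differentiable
at $\e=0$.
\end{remark}

\end{document}
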